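\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kononova's criterion]{Uniqueness sets with angular density: a short proof of Kononova's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kononova proved that the critical uniqueness type and the critical zero set type of a $\rho$-regular set are equal exactly when the associated indicator is locally $\rho$-balanced. We give a short proof of this criterion. It rests on a formula for the largest $\rho$-trigonometrically convex minorant of a continuous function, and needs no analysis of the set where the indicator attains its maximum. The same argument yields the value of the critical uniqueness type when the two types differ.
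\end{abstract}

\subjclass[2020]{Primary 30D15}
\keywords{entire functions, uniqueness set, trigonometrically convex minorant}

\maketitle

\section{Introduction and main results}

Fix $\rho>0$. For $\sigma\ge0$, write $\mathcal E_{\rho,\sigma}$ for the space of entire functions $f$ such that $|f(z)|e^{-(\sigma+\eps)|z|^\rho}$ is bounded for every $\eps>0$. A member of any of these spaces is said to have finite type. The {\bf critical uniqueness type} and the {\bf critical zero set type} of a discrete set $\Lambda\subset\mathbb C$ are
\begin{align*}
\sigma_U(\Lambda)&=\inf\{\sigma:\text{some } f\in\mathcal E_{\rho,\sigma}\setminus\{0\}\text{ vanishes on }\Lambda\},\\
\sigma_Z(\Lambda)&=\inf\{\sigma:\text{some } f\in\mathcal E_{\rho,\sigma}\text{ has zero set exactly }\Lambda\},
\end{align*}
with multiplicities taken into account. Thus $\sigma_U(\Lambda)\le\sigma_Z(\Lambda)$, and strict inequality means that the type can be lowered by adding zeros. For the connection with completeness of exponential systems and with Fock spaces, see \cite{Azarin,Khab,KI}.

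The set $\Lambda$ is {\bf $\rho$-regular} if it has the following two properties. First, there is a finite measure $\Delta$ on $\mathbb R/2\pi\mathbb Z$, the {\bf angular density}, such that
$$
R^{-\rho}\,\#\{\lambda\in\Lambda:|\lambda|<R,\ \arg\lambda\in(\alpha,\beta)\}\to\Delta((\alpha,\beta)),\qquad R\to\infty,
$$
for $\alpha,\beta$ outside a countable set. Second, when $\rho\in\mathbb N$, the sums $\sum_{0<|\lambda|\le R}\lambda^{-\rho}$ have a finite limit as $R\to\infty$.

For every $\rho>0$, integer or not, we call the elements of
$$T_\rho=\{A\cos\rho t+B\sin\rho t:\ A,B\in\mathbb R\}$$
{\bf sinusoids}, and regard them as functions on $\mathbb R$. The class $TC_\rho$ of {\bf $\rho$-trigonometrically convex} functions consists of the $2\pi$-periodic $k:\mathbb R\to\mathbb R$ such that, on each interval of length less than $\pi/\rho$, $k$ does not exceed the sinusoid that agrees with it at the endpoints. Throughout,
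$$I_\theta=[\theta-\pi/\rho,\ \theta+\pi/\rho]$$
is the full period of the sinusoids centered at $\theta$.

For $h\in TC_\rho$, consider the $2\pi$-periodic set $M_h=\{t\in\mathbb R:h(t)=\max h\}$. Following \cite{KI}, we say that $h$ is {\bf $\rho$-balanced} if $0\in\conv\{e^{i\rho t}:t\in M_h\}$, and {\bf locally $\rho$-balanced} if
$$0\in\conv\{e^{i\rho t}:t\in M_h\cap I_\theta\}\quad\text{for some }\theta\in\mathbb R.$$

To a $\rho$-regular set $\Lambda$ one attaches a solution $h_\Lambda\in TC_\rho$ of the distributional equation $h''+\rho^2h=2\pi\rho\Delta$. For $\rho\notin\mathbb N$ it is unique, and we put $\widehat h_\Lambda=h_\Lambda$. For $\rho\in\mathbb N$ it is unique up to a sinusoid, and $\widehat h_\Lambda$ denotes a $\rho$-balanced member of $h_\Lambda+T_\rho$. Its existence is checked in Section~\ref{S3}.

Our purpose is to give a short proof of the following theorem of Kononova \cite[Theorem 1.5]{KI}. It is stated there for $\rho>1/2$, since for smaller $\rho$ the two types always coincide; the proof below does not need this distinction.

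\begin{theorem}\label{main}
Let $\rho>0$. For a $\rho$-regular set $\Lambda$, the equality $\sigma_U(\Lambda)=\sigma_Z(\Lambda)$ holds if and only if $\widehat h_\Lambda$ is locally $\rho$-balanced.
\end{theorem}

The Levin--Pfluger theory turns this into a question about $TC_\rho$. The main task is then to find $k\in TC_\rho$ with $\max(\widehat h_\Lambda+k)<\max\widehat h_\Lambda$ when local balance fails. In \cite[Section 5]{KI}, local balance is restated in terms of triples of points, and an unbalanced set is covered by intervals shorter than $\pi/\rho$ separated by gaps longer than $\pi/\rho$. The function $k$ is assembled from pieces on these intervals and gaps, and its corners are checked case by case. We replace all these steps by the next statement.

\begin{theorem}\label{env}
Let $\varphi:\mathbb R\to\mathbb R$ be continuous and $2\pi$-periodic. Suppose that for each $\theta$ some sinusoid is strictly smaller than $\varphi$ on $I_\theta$. Then
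\begin{equation}\label{k}
k(\theta)=\max\{\ell(\theta):\ \ell\in T_\rho,\ \ell\le\varphi\text{ on }I_\theta\}
\end{equation}
belongs to $TC_\rho$, and it is the largest minorant of $\varphi$ in this class.
\end{theorem}

Formula \eqref{k} imitates the description of a convex envelope as a supremum of affine minorants, but here the family of competitors moves with $\theta$. This does no harm because a sinusoid changes sign over half a period: raising it at the center of $I_\theta$ lowers it at both ends. So the extremal sinusoid stays away from $\varphi$ at the ends, and it remains a competitor when the interval is shifted a little.

\begin{corollary}\label{formula}
For a $\rho$-regular set $\Lambda$,
$$
\sigma_U(\Lambda)=\max_{\theta\in\mathbb R}r(\theta),\qquad\text{where}\quad
r(\theta)=\inf_{\ell\in T_\rho}\ \max_{I_\theta}\,(h_\Lambda+\ell).
$$
\end{corollary}

Theorem~\ref{main} follows from this corollary by separating a point from a convex set in the plane.

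The principle that $\sigma_U$ is a maximum of local quantities is also due to Kononova. In \cite[Theorem 4.14]{KIII} she identifies $\sigma_U$ with the maximal local circumradius of a locally convex curve, after studying piecewise trigonometric minimizers and special subarcs of that curve. Corollary~\ref{formula} is an analytic counterpart of her result, and our contribution is the proof through \eqref{k}. For earlier work on minorants in the growth theory of entire and subharmonic functions, see \cite{Azarin,ADP}.

No result of \cite{KI,KIII} is used in the proofs. From the theory of entire functions we take only Hadamard's factorization theorem and the classical facts (A)--(C) of Section~\ref{S3}, on which \cite{KI} relies as well.

\section{Proof of Theorem \ref{env}}

We say that a sinusoid $\ell$ {\bf supports} $k$ at $\theta$ if $\ell(\theta)=k(\theta)$ and $\ell\le k$ near $\theta$. The following lemma is the usual description of convexity by supporting lines (compare \cite[Chapter I, \S16]{Levin} and \cite[Section 3.2]{KIII}). We prove it for completeness.

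\begin{lemma}\label{supp}
Let $k:\mathbb R\to\mathbb R$ be $2\pi$-periodic.
\begin{enumerate}
\item[(a)] If $k\in TC_\rho$, then $k$ is continuous, and for each $\theta$ there is a sinusoid $\ell$ with $\ell(\theta)=k(\theta)$ and $\ell\le k$ on $I_\theta$.
\item[(b)] If $k$ is upper semicontinuous and is supported by a sinusoid at each point, then $k\in TC_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the interval $|t-c|<\pi/(2\rho)$, the substitution
$$x=\tan\rho(t-c),\qquad F_c(x)=k(t)/\cos\rho(t-c)$$
identifies sinusoids with affine functions. Hence $k\in TC_\rho$ if and only if every $F_c$ is convex.

(a) Convexity gives the continuity of $k$ and a sinusoid $\ell$ supporting $k$ at $\theta$. Suppose that $k(t)<\ell(t)$ with $|t-\theta|<\pi/\rho$. The sinusoid that agrees with $k$ at $\theta$ and $t$ is then smaller than $\ell$ strictly between these points, and so is $k$. This is impossible near $\theta$. The endpoints of $I_\theta$ are covered by continuity.

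(b) Suppose that $F_c$ is not convex. After subtracting an affine function, we may assume that it vanishes at the ends of a compact interval and is positive somewhere inside. By upper semicontinuity it has a rightmost maximum point $x_0$ on this interval, and $x_0$ is interior. The local supporting line at $x_0$ must be horizontal. So $F_c$ is constant near $x_0$, contrary to the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{env}]
The pairs $(\theta,\ell)$ with $\ell\le\varphi$ on $I_\theta$ form a closed subset of $\mathbb R\times T_\rho$, and each such $\ell$ has amplitude at most $\max\varphi$. By compactness, the maximum in \eqref{k} is attained and $k$ is upper semicontinuous. Clearly $k\le\varphi$, and $k$ is $2\pi$-periodic because $T_\rho$ is invariant under translations.

Fix $\theta$. Let $\ell$ be extremal in \eqref{k}, and let $m$ be a sinusoid with $m<\varphi$ on $I_\theta$. Then $\ell(\theta)\ge m(\theta)$, and therefore
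$$
\ell(\theta\pm\pi/\rho)=-\ell(\theta)\le-m(\theta)=m(\theta\pm\pi/\rho)<\varphi(\theta\pm\pi/\rho).
$$
So the inequality $\ell\le\varphi$ persists a little beyond both ends of $I_\theta$. It thus holds on $I_t$ for all $t$ near $\theta$, which gives $k(t)\ge\ell(t)$ for these $t$. In other words, $\ell$ supports $k$ at $\theta$. By Lemma~\ref{supp}(b), $k\in TC_\rho$.

Finally, if $k_1\in TC_\rho$ and $k_1\le\varphi$, then the sinusoid given by Lemma~\ref{supp}(a) for $k_1$ competes in \eqref{k}. Hence $k_1\le k$.
\end{proof}

\section{Proofs of Corollary \ref{formula} and Theorem \ref{main}}\label{S3}

The indicator of an entire function $f\not\equiv0$ of finite type is
$$h_f(t)=\limsup_{R\to\infty}R^{-\rho}\log|f(Re^{it})|.$$
We use the following results from \cite{Levin}.

\begin{enumerate}
\item[(A)] One has $h_f\in TC_\rho$, and $f\in\mathcal E_{\rho,\sigma}$ if and only if $\max h_f\le\sigma$. If a quotient of two functions of finite type is entire, then it has finite type (Chapter I).
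\item[(B)] Every $k\in TC_\rho$ is the indicator of an entire function of finite type (Chapter II, \S\S1, 4).
\item[(C)] A $\rho$-regular set $\Lambda$ is the zero set of an entire function $W$ of finite type with $h_W=h_\Lambda$. This function has completely regular growth, so that $h_{gW}=h_g+h_W$ for every entire $g\not\equiv0$ of finite type (Chapter II, Theorems 1 and 2; Chapter III, Theorem 5).
\end{enumerate}

The passage to indicators is the same as in \cite[Section 2]{KI}. The nonzero functions of finite type that vanish on $\Lambda$ are the products $gW$ with $g\not\equiv0$ of finite type. Hence (A)--(C) give
\begin{equation}\label{U}
\sigma_U(\Lambda)=\inf_{k\in TC_\rho}\max\,(h_\Lambda+k).
\end{equation}
By Hadamard's theorem, $gW$ has no further zeros exactly when $g=e^P$ with a polynomial $P$ of degree at most $\rho$. The indicators of these $g$ vanish if $\rho\notin\mathbb N$, and run through $T_\rho$ if $\rho\in\mathbb N$. Therefore
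\begin{equation}\label{Z}
\sigma_Z(\Lambda)=
\begin{cases}
\max h_\Lambda,&\rho\notin\mathbb N,\\
\inf_{\ell\in T_\rho}\max\,(h_\Lambda+\ell),&\rho\in\mathbb N.
\end{cases}
\end{equation}
The last infimum is attained, since $\max(h_\Lambda+\ell)$ is continuous in $\ell$ and tends to infinity with the amplitude of $\ell$.

\begin{proof}[Proof of Corollary \ref{formula}]
The translation invariance of $T_\rho$ gives
$$|r(\theta)-r(\theta')|\le\max_{t}|h_\Lambda(t+\theta)-h_\Lambda(t+\theta')|.$$
So $r$ is continuous and periodic, and it attains its maximum.

By Lemma~\ref{supp}(a), every $k\in TC_\rho$ lies above a sinusoid on each $I_\theta$, whence $\max(h_\Lambda+k)\ge\max r$. Conversely, if $\sigma>\max r$, then Theorem~\ref{env} applies to $\varphi=\sigma-h_\Lambda$ and provides $k\in TC_\rho$ with $h_\Lambda+k\le\sigma$. It remains to use \eqref{U}.
\end{proof}

The next lemma is a one-sided form of Kolmogorov's criterion for best uniform approximation \cite{Kolm}. For integer $\rho$ and $J=[0,2\pi]$ it corresponds to \cite[Theorem 1.2, part A]{KI}.

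\begin{lemma}\label{sep}
Let $h$ be continuous on a compact interval $J$, and let $h\le a$ there. A sinusoid $\ell$ with $h+\ell<a$ on $J$ exists if and only if
$$0\notin\conv\{e^{i\rho t}:t\in J,\ h(t)=a\}.$$
\end{lemma}

\begin{proof}
By strict separation in the plane, the displayed condition says that some sinusoid $m$ is negative on the compact, possibly empty, set $\{t\in J:h(t)=a\}$. If $h+\ell<a$ on $J$, take $m=\ell$. Conversely, given $m$, we have $h<a$ on the compact set $\{t\in J:m(t)\ge0\}$. So $h+\eps m<a$ on this set for small $\eps>0$. On the rest of $J$ the same inequality holds because $m<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\rho\in\mathbb N$, Lemma~\ref{sep} with $J=[0,2\pi]$ shows that the $\rho$-balanced members of $h_\Lambda+T_\rho$ are exactly those attaining the infimum in \eqref{Z}. Thus, for every $\rho$, the function $h=\widehat h_\Lambda$ exists and $\sigma_Z(\Lambda)=\max h$.

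Replacing $h_\Lambda$ by $h$ does not change $r$. Using Corollary~\ref{formula}, and then Lemma~\ref{sep} with $J=I_\theta$ and $a=\max h$, we obtain
\begin{align*}
\sigma_U(\Lambda)<\sigma_Z(\Lambda)
&\iff r(\theta)<\max h\quad\text{for all }\theta\\
&\iff 0\notin\conv\{e^{i\rho t}:t\in M_h\cap I_\theta\}\quad\text{for all }\theta.
\end{align*}
The last line says that $h$ is not locally $\rho$-balanced. Since always $\sigma_U(\Lambda)\le\sigma_Z(\Lambda)$, the theorem follows.
\end{proof}

\begin{rem}
Two further results of \cite{KI} can be read off from these formulas.

For $\rho\in\mathbb N$, put $h^*(s)=\max_{0\le j<\rho}h_\Lambda((s+2\pi j)/\rho)$. This function lies in $TC_1$, so it is the support function of a convex compact set. The substitution $s=\rho t$ in \eqref{Z} gives
$$\sigma_Z(\Lambda)=\min_{A,B\in\mathbb R}\ \max_s\,\bigl(h^*(s)+A\cos s+B\sin s\bigr),$$
which is the circumradius of that set, as in \cite[Corollary 1.1]{KI}.

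Next, every sinusoid satisfies $\ell(\theta)+\ell(\theta+\pi/\rho)=0$, so
\begin{equation}\label{low}
\sigma_U(\Lambda)\ge r(\theta)\ge\tfrac12\bigl(h_\Lambda(\theta)+h_\Lambda(\theta+\pi/\rho)\bigr).
\end{equation}
Likewise, let $E=\{t\in I_\theta:\widehat h_\Lambda(t)\ge C\}$. If $0\in\conv\{e^{i\rho t}:t\in E\}$, then every sinusoid is nonnegative somewhere on $E$, and $\sigma_U(\Lambda)\ge r(\theta)\ge C$. These are the two bounds of \cite[Theorem 1.6]{KI}.
\end{rem}

\paragraph{\bf Example.}
Let $\rho\ge3/2$ be non-integer, and take $\Delta=\delta_{-\pi/(2\rho)}+\delta_{\pi/(2\rho)}$, as in \cite[Example 4]{KI}. On $[-\pi,\pi]$, the function $h_\Lambda$ equals $2\pi\cos\rho t$ for $|t|\le\pi/(2\rho)$ and vanishes otherwise, so $\sigma_Z(\Lambda)=2\pi$. Each $I_\theta$ meets at most one component of $\{h_\Lambda>0\}$, and by periodicity we may take it to be the one containing $0$. The choice $\ell(t)=-\pi\cos\rho t$ then gives $r(\theta)\le\pi$, while $r(0)\ge\pi$ by \eqref{low}. Hence $\sigma_U(\Lambda)=\pi$.

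\end{document}
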